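\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Matrix models for multi-component circular ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-component plasma on the unit circle has Boltzmann weight
$$|\Delta(z_1,\ldots,z_n)|^\beta\,|\Delta(z_1,\ldots,z_m)|^2,$$
with $\Delta$ the Vandermonde determinant. For every $\beta>0$ and $m\le n$, we
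construct a five-diagonal unitary matrix with independent parameters whose
eigenvalues are the positions of the particles. The species are drawn from its
eigenvectors. The case $m\le1$ is the theorem of Killip and Nenciu.

We also treat the circular Jacobi and Jacobi weights, and give sparse models for
Gaussian gases with more species. As an application, we find the thermodynamic
limit of the two-component plasma at every temperature.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In 1984, Forrester and Jancovici \cite{FJ} studied a log-gas in which the repulsion
between two particles depends on their species. It is a one-dimensional relative of
Halperin's wave functions for the quantum Hall effect \cite{Hal}. There are $n$
particles $z_j=e^{i\theta_j}$ on the unit circle, of which the first $m$ are
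\emph{marked}, and the angles have density proportional to
\begin{equation}\label{plasma}
 |\Delta(z_1,\ldots,z_n)|^\beta\,|\Delta(z_1,\ldots,z_m)|^2,
 \qquad \Delta(z_1,\ldots,z_n)=\prod_{j<k}(z_k-z_j).
\end{equation}
Thus two marked particles repel with exponent $\beta+2$, and any other pair with
exponent $\beta$. As $m$ runs from $1$ to $n$, this interpolates between Dyson's
circular ensembles at inverse temperatures $\beta$ and $\beta+2$. The partition
function is known \cite{BG,KNPV}. At $\beta=2$, so are the correlation functions and
their bulk limits \cite{FJ,FS}.

For a single species, Killip and Nenciu \cite{KN}, building on Dumitriu and Edelman
\cite{DE}, found a sparse matrix model with independent parameters at every
$\beta>0$. Bourgade, Nikeghbali, and Rouault \cite{BNR} extended it to include the
one-body weight
\begin{equation}\label{weight}
 w(z)=(1-z)^{\bar\delta}(1-\bar z)^{\delta},\qquad \re\delta>-\tfrac12,
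\end{equation}
and Killip and Kozhan \cite{KK} treated truncations. To our knowledge, no matrix model
for \eqref{plasma} with general $m$ has been given at any temperature. Our main
theorem provides one at all temperatures, and contains the models of \cite{KN} and
\cite{BNR}. Its statement requires two definitions, of which the first comes from
\cite{KN}.

\begin{definition}
For $\nu>1$, $\Theta_\nu$ is the law on the unit disk with density
$\frac{\nu-1}{2\pi}(1-|z|^2)^{(\nu-3)/2}$, while $\Theta_1$ is the uniform law on the
unit circle. For $s,t>0$, $B(s,t)$ is the law on $(-1,1)$ with density proportional
to $(1-x)^{s-1}(1+x)^{t-1}$.
\end{definition}

\begin{definition}
Consider a normal matrix with distinct eigenvalues $z_1,\ldots,z_n$, and let $V$ be a
unitary matrix whose $j$th column is an eigenvector for $z_j$. An \emph{$m$-sample}
is a random $m$-element set $I\subseteq\{1,\ldots,n\}$, drawn with probability
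$$
 \bigl|\det\,(V_{kj})_{1\le k\le m,\ j\in I}\bigr|^2 .
$$
These numbers sum to one by the Cauchy--Binet formula.
\end{definition}

Given $\alpha_0,\ldots,\alpha_{n-2}$ in the open unit disk and $|\alpha_{n-1}|=1$, put
$\rho_k=(1-|\alpha_k|^2)^{1/2}$ and
$$
 \Xi_{-1}=[1],\qquad
 \Xi_k=\begin{bmatrix}\bar\alpha_k&\rho_k\\ \rho_k&-\alpha_k\end{bmatrix}
 \quad(0\le k\le n-2),\qquad \Xi_{n-1}=[\bar\alpha_{n-1}].
$$
The associated \emph{CMV matrix} \cite{CMV} is the product $LM$ of the $n\times n$
matrices $L=\diag(\Xi_0,\Xi_2,\ldots)$ and $M=\diag(\Xi_{-1},\Xi_1,\ldots)$.

We will allow marks of $p$ different colours. Fix integers $0\le m_1,\ldots,m_p\le n$
and set
\begin{equation}\label{sk}
 \gamma=\tfrac12\beta,\qquad
 s_k=\gamma(n-k-1)+\sum_{c=1}^p(m_c-k-1)_+\qquad(0\le k\le n-1).
\end{equation}
We write $z_I=(z_j)_{j\in I}$ and $(\gamma)_r=\Gamma(\gamma+r)/\Gamma(\gamma)$.
Eigenvalues are always listed in uniformly random order.

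\begin{theorem}\label{T:1}
Let $\beta>0$ and $\re\delta>-\frac12$. Choose $\xi_0,\ldots,\xi_{n-1}$ independently,
with the law of $\xi_k$ proportional to $w\,d\Theta_{2s_k+1}$, and form the CMV matrix
with parameters
\begin{equation}\label{xialpha}
 \alpha_k=\bar\xi_k\prod_{l<k}\frac{1-\bar\xi_l}{1-\xi_l}.
\end{equation}
Given this matrix, draw an $m_c$-sample $I_c$ for each colour $c$, independently.
Then the eigenvalues $z_j=e^{i\theta_j}$ and the sets $I_1,\ldots,I_p$ have joint law
proportional to
\begin{equation}\label{joint}
 |\Delta(z)|^\beta\prod_{c=1}^p|\Delta(z_{I_c})|^2
 \prod_{j=1}^n(\gamma)_{n_j}\,w(z_j)\,d\theta_j,
\end{equation}
where $n_j$ is the number of sets $I_c$ that contain $j$.

In particular, if the parameters are independent with
\begin{equation}\label{twospecies}
 \alpha_k\sim\Theta_{\beta(n-k-1)+2(m-k-1)_++1},
\end{equation}
then the eigenvalues of $LM$, marked by an $m$-sample, form the two-component plasma
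\eqref{plasma}.
\end{theorem}

\begin{remark}
With $p=0$ one recovers \cite[Theorem~1]{KN} when $\delta=0$, and the model of
\cite{BNR} in general. When $p\ge2$, a particle may carry several colours. The
multi-component plasma of \cite{For,Zhou}, in which each particle has at most one,
is then obtained only after conditioning the sets $I_c$ to be disjoint.
\end{remark}

The tri-diagonal model for the Jacobi ensemble, \cite[Theorem~2]{KN}, is the case
$p=0$ of our second result.

\begin{theorem}\label{T:2}
Let $\beta>0$ and $a,b>-1$. Put $\alpha_{-2}=\alpha_{-1}=-1$ and choose
$\alpha_0,\ldots,\alpha_{2n-2}$ independently, with
\begin{equation}\label{jacpar}
 \alpha_{2k}\sim B(s_k+a+1,\,s_k+b+1),\qquad
 \alpha_{2k+1}\sim B(s_{k+1}+a+b+2,\,s_k).
\end{equation}
Let $J$ be the symmetric tri-diagonal matrix with diagonal $b_1,\ldots,b_n$ and
positive off-diagonal $a_1,\ldots,a_{n-1}$, where
\begin{equation}\label{geron}
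\begin{aligned}
 b_{k+1}&=(1-\alpha_{2k-1})\alpha_{2k}-(1+\alpha_{2k-1})\alpha_{2k-2},\\
 a_{k+1}^2&=(1-\alpha_{2k-1})(1-\alpha_{2k}^2)(1+\alpha_{2k+1}).
\end{aligned}
\end{equation}
Given $J$, draw independent $m_c$-samples $I_c$. Then the eigenvalues $x_j\in[-2,2]$
and these sets have joint law proportional to
$$
 |\Delta(x)|^\beta\prod_{c=1}^p\Delta(x_{I_c})^2
 \prod_{j=1}^n(\gamma)_{n_j}(2-x_j)^a(2+x_j)^b\,dx_j .
$$
\end{theorem}

The closest earlier work with more than one species is that of Rider and Valk\'o
\cite{RV}. It concerns the density on $\R^n$ proportional to
\begin{equation}\label{gauss}
 |\Delta(x)|^\beta\, e^{-\frac14\sum x_j^2}
 \sum_{\substack{I_1,\ldots,I_p\text{ disjoint}\\ |I_c|=m_c}}\
 \prod_{c=1}^p\Delta(x_{I_c})^2 .
\end{equation}
They give a block tri-diagonal model when $\beta\in\{1,2\}$ and
$m_1=\cdots=m_p=n/p$, and leave $\beta=4$ open. We will remove the restriction on the
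sizes, include $\beta=4$, and for $p=2$ reach every positive integer $\beta$.

For such a $\beta$, choose anticommuting Hermitian $d\times d$ matrices
$\Gamma_1,\ldots,\Gamma_{\beta-1}$ that square to the identity. Let $\F$ be the real
Euclidean space with orthonormal basis $1,i\Gamma_1,\ldots,i\Gamma_{\beta-1}$. Every
$u\in\F$ obeys $u^*\in\F$ and $u^*u=|u|^2$, where scalars are identified with
multiples of the identity. For $\beta=1,2,4$ we take $\F$ to be the real numbers,
complex numbers, or quaternions ($d=1,1,2$), so that $\F$ is closed under products.
A \emph{Gaussian} in $\F$ has independent $N(0,1)$ coordinates.

Suppose that each $m_c\ge1$ and that $N=m_1+\cdots+m_p\le n$. List the pairs $(r,c)$
with $1\le r\le m_c$ in order of decreasing $r$, breaking ties by increasing $c$, and
let $(r_k,c_k)$ be the $k$th pair. For $N<k\le n$, put $r_k=0$ and let $c_k$ cycle
through $1,\ldots,p$. We call $c_k$ the colour of the index $k$.

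\begin{theorem}\label{T:3}
Suppose that $p=1$ and $\beta>0$ {\rm(}in which case take $\F=\R${\rm)}, or that $p=2$
and $\beta$ is a positive integer, or that $p$ is arbitrary and $\beta\in\{1,2,4\}$.
Let $H$ be a Hermitian $n\times n$ array of $d\times d$ blocks, independent on and
below the diagonal, with scalar $H_{kk}\sim N(0,2)$. For $j<k$, let $H_{kj}=0$ unless
$j$ is the last index of colour $c_j$ before $k$. In that case, let
$$
 H_{kj}\sim\begin{cases}
 \chi_{\beta(n-k+1)+2r_k}&\text{if }c_j=c_k,\\
 \text{Gaussian in }\F&\text{if }c_j\ne c_k.\end{cases}
$$
Then $H$ has $n$ eigenvalues, each of multiplicity $d$, and their density is
proportional to \eqref{gauss}.
\end{theorem}

We do not know of such a model for the remaining pairs $(p,\beta)$, and we do not
prove an analogue of Theorem~\ref{T:3} on the circle.

Our last theorem uses the model \eqref{twospecies} to find the local limit of the
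plasma, species included. As far as we know, this limit was previously available only
at $\beta=2$. Fix $\tau\in(0,1)$ and put $v(t)=\gamma t+(t-\tau)_+$. Let $W$ be a
standard complex Brownian motion, so that $\E|W_t|^2=t$, and let $\omega\sim\Theta_1$
be independent of it. For $\zeta\in\C$, consider the It\^o equations
\begin{equation}\label{SDE}
 dF=(F-G)\frac{d\overline W}{\sqrt v},\qquad
 dG=i\zeta G\,dt+(G-F)\frac{dW}{\sqrt v}.
\end{equation}
We will show that the solution started from $F=G=1$ at time $\varepsilon$ converges,
as $\varepsilon\downarrow0$, to a pair of entire functions $F_t(\zeta)$, $G_t(\zeta)$.
Define
\begin{gather*}
 \kappa_t(x,x')=\frac{G_t(x)\overline{G_t(x')}-F_t(x)\overline{F_t(x')}}{i(x-x')},\\
 Y=\exp\Bigl\{\int_\tau^1\frac{dW+d\overline W}{\sqrt v}-\int_\tau^1\frac{dt}{v}\Bigr\},
\end{gather*}
where $x,x'\in\R$ and $\kappa_t$ is extended to the diagonal by continuity.

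\begin{theorem}\label{T:4}
Let $\beta>0$, and let $n\to\infty$ in \eqref{plasma} with $(n-m)/n\to\tau$. Take
$\theta_j\in(-\pi,\pi]$. Then the points $n\theta_j$, together with their marks,
converge in law to a marked point process on $\R$. Its points are the solutions of
$G_1(x)=\omega F_1(x)$. Given $W$ and $\omega$, the unmarked points form a
determinantal subset of these, with kernel
\begin{equation}\label{limker}
 \frac{Y\,\kappa_\tau(x,x')}{\sqrt{\kappa_1(x,x)\,\kappa_1(x',x')}}.
\end{equation}
\end{theorem}

In Section~\ref{S:int} we use the same ideas to give a short new proof of the integral
conjectured by Forrester \cite{For} in 1995 and first established by K\'arolyi, Nagy,
Petrov, and Volkov \cite{KNPV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outline of the Proofs and Background}\label{S:back}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

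Killip and Nenciu pass from $\beta=2$ to general $\beta$ by weighting a random
spectral measure with a power of its $n\times n$ Toeplitz determinant. Rider and
Valk\'o use a block version of this device. We weight instead by determinants of size
$m\le n$. These still factor over the matrix parameters, which therefore remain
independent. On the spectral side they are sums over $m$-element sets of eigenvalues,
and we treat the set being summed over as the set of marked particles. Eigenvalues
and eigenvectors are no longer independent, which is what allows the eigenvectors to
carry the species.

We now state the known results that will be needed. For those on orthogonal
polynomials, see \cite{Simon} or \cite[\S2 and Appendix~B]{KN}. Numbering in
\cite{KN} refers to the arXiv version.

The spectral measure of $(LM,e_1)$ has the form $\mu=\sum_j\mu_j\delta_{z_j}$, with $n$
distinct atoms. The matrix $LM$ represents multiplication by $z$ on $L^2(\mu)$ in the
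basis obtained by orthonormalizing $1,z,z^{-1},z^2,\ldots$. The monic orthogonal
polynomials and their reversals $\Phi_k^*(z)=z^k\overline{\Phi_k(1/\bar z)}$ satisfy
\begin{equation}\label{szego}
 \Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*,\qquad
 \Phi_{k+1}^*=\Phi_k^*-\alpha_kz\Phi_k,\qquad
 \|\Phi_k\|=\rho_0\cdots\rho_{k-1},
\end{equation}
and $\Phi_n(z)=\prod_j(z-z_j)$. For $k<n$, the function $B_k=z\Phi_k/\Phi_k^*$ is a
finite Blaschke product. Put $\phi_k=\Phi_k/\|\Phi_k\|$ and
$K_m(z,z')=\sum_{k<m}\phi_k(z)\overline{\phi_k(z')}$. The Christoffel--Darboux formula
states that for $k<n$,
\begin{equation}\label{CD}
 (1-z\bar z')K_{k+1}(z,z')
 =\phi_k^*(z)\overline{\phi_k^*(z')}-z\bar z'\phi_k(z)\overline{\phi_k(z')}.
\end{equation}
Likewise, a symmetric tri-diagonal matrix with off-diagonal entries $a_k>0$ represents
multiplication by $x$ in the orthonormal polynomials of its spectral measure, and the
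$k$th monic polynomial has norm $a_1\cdots a_k$.

We say that a random measure has \emph{Dirichlet weights} if $(\mu_1,\ldots,\mu_n)$ is
independent of the atoms and has density proportional to $\prod\mu_j^{\gamma-1}$ on
the simplex. In this case
\begin{equation}\label{dirichlet}
 \E\prod_j\mu_j^{n_j}=\frac{\prod_j(\gamma)_{n_j}}{(n\gamma)_{n_1+\cdots+n_n}}.
\end{equation}

\begin{prop}[{\cite[Propositions 4.2 and 5.3]{KN}, \cite{DE}}]\label{P:known}
Let $\beta>0$. In each of the following cases, the spectral measure for $e_1$ has
Dirichlet weights, and its atoms have density proportional to the function shown.

{\rm(a)} The matrix $LM$ with independent $\alpha_k\sim\Theta_{\beta(n-k-1)+1}$:
$|\Delta(z)|^\beta$.

{\rm(b)} The matrix $J$ of Theorem~\ref{T:2} with $p=0$:
$|\Delta(x)|^\beta\prod(2-x_j)^a(2+x_j)^b$.

{\rm(c)} The symmetric tri-diagonal matrix with independent entries, $N(0,2)$ on the
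diagonal and $\chi_{\beta(n-1)},\ldots,\chi_\beta$ beside it:
$|\Delta(x)|^\beta e^{-\sum x_j^2/4}$.
\end{prop}

We write $\PP_0$ and $\E_0$ for probability and expectation in model (a).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distribution of an $m$-Sample}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $D_m$ be the product of the squared norms of the first $m$ monic orthogonal
polynomials, that is, the $m\times m$ Toeplitz or Hankel determinant of $\mu$. For CMV
and tri-diagonal matrices, respectively,
\begin{equation}\label{Dm}
 D_m=\prod_{k=0}^{m-2}(1-|\alpha_k|^2)^{m-k-1}
 \qquad\text{and}\qquad
 D_m=\prod_{k=0}^{m-2}a_{k+1}^{2(m-k-1)}.
\end{equation}
The next lemma reads Heine's classical expansion of $D_m$ term by term.

\begin{lemma}\label{L:sample}
For a matrix of either kind, an $m$-sample takes the value $I$ with probability
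\begin{equation}\label{heine}
 D_m^{-1}\,|\Delta(z_I)|^2\prod_{j\in I}\mu_j .
\end{equation}
The probability that it contains a given set $S$ is
\begin{equation}\label{incl}
 \det\biggl[\frac{K_m(z_i,z_j)}{\sqrt{K_n(z_i,z_i)K_n(z_j,z_j)}}\biggr]_{i,j\in S}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_0,\ldots,\psi_{n-1}$ be the orthonormal basis of $L^2(\mu)$ in which the
matrix is written. The eigenvectors are the normalized indicators of the atoms, so
we may take $V_{k+1,j}=\mu_j^{1/2}\,\overline{\psi_k(z_j)}$. On the line,
$\psi_k=\phi_k$. On the circle, $\{\psi_k\}_{k<m}$ and $\{z^{-r}\phi_k\}_{k<m}$ are
orthonormal bases of the same space, where $r=\lfloor(m-1)/2\rfloor$. In both cases,
the probability of $I$ is therefore
$$
 \bigl|\det\bigl(\mu_j^{1/2}\phi_k(z_j)\bigr)_{k<m,\ j\in I}\bigr|^2 .
$$
Row operations reduce this to \eqref{heine}.

The $n\times n$ matrix $(\mu_j^{1/2}\phi_k(z_j))$ is unitary, which gives
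$\mu_jK_n(z_j,z_j)=1$. If a set is drawn according to the squared maximal minors of a
matrix with orthonormal rows, then it contains $S$ with probability equal to the Gram
determinant of the columns indexed by $S$; see \cite[\S5]{Lyons}. This is
\eqref{incl}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Proof of Theorem 1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The $\xi_k$ are the deformed Verblunsky coefficients of \cite{BNR}; their conjugates
appear in \cite{KS}. We include a proof of the properties we need. All logarithms
and powers are principal.

\begin{lemma}\label{L:xi}
Define $\xi_k$ by $\bar\xi_k=\alpha_kB_k(1)$. Then $|\xi_k|=|\alpha_k|$,
$\Phi_k(1)=\prod_{l<k}(1-\xi_l)$, and \eqref{xialpha} holds. If $\xi_{n-1}\ne1$, then
\begin{equation}\label{logs}
 \sum_{j=1}^n\log(1-z_j)=\sum_{k=0}^{n-1}\log(1-\xi_k).
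\end{equation}
If either of the sequences $(\alpha_k)$, $(\xi_k)$ has independent rotation-invariant
entries, then the other has the same law.
\end{lemma}

\begin{proof}
By \eqref{szego}, $\Phi_k^*=\prod_{l<k}(1-\alpha_lB_l)$. Setting $z=1$ and using
$\Phi_k(1)=\overline{\Phi_k^*(1)}$ gives the first three claims. Taking $k=n$ gives
$$
 \prod_j(1-\bar z_jz)=\prod_k\bigl(1-\alpha_kB_k(z)\bigr).
$$
In the open disk every factor has positive real part, and every factor equals $1$ at
$z=0$. Hence the sums of the logarithms agree throughout the disk. Let $z\uparrow1$
and conjugate to obtain \eqref{logs}. The last claim holds because $\alpha_k$ and
$\bar\xi_k$ differ by a unimodular factor that depends only on earlier entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Under $\PP_0$, the $\xi_k$ are independent with laws $\Theta_{\beta(n-k-1)+1}$. By
\eqref{Dm}, the law in the theorem is obtained from $\PP_0$ by weighting with
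$$
 \prod_{k=0}^{n-1}w(\xi_k)\prod_{c=1}^pD_{m_c}
 =\prod_{j=1}^nw(z_j)\prod_{c=1}^pD_{m_c},
$$
where the equality comes from \eqref{logs}. This weight is integrable: since
$\re\delta>-\frac12$, the averages of $w$ over the circles $|z|=r\le1$ are bounded.

Now draw the samples. By \eqref{heine}, each factor $D_{m_c}$ cancels. So for bounded
$f$ and prescribed sets $S_c$ of sizes $m_c$,
$$
 \E\bigl\{f(z);\ I_c=S_c\text{ for all }c\bigr\}
 =C\,\E_0\Bigl\{f(z)\prod_c|\Delta(z_{S_c})|^2\prod_jw(z_j)\,\mu_j^{n_j}\Bigr\},
$$
with $C$ independent of $f$ and of the sets. By Proposition~\ref{P:known}(a), we may
integrate out the weights using \eqref{dirichlet}. The denominator there is constant
because $\sum n_j=\sum m_c$. This proves \eqref{joint}.

If $p=1$, then $\prod_j(\gamma)_{n_j}=\gamma^m$ for every choice of the set. If also
$\delta=0$, then $(\alpha_k)$ and $(\xi_k)$ have the same law, namely
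\eqref{twospecies}. Listing the marked eigenvalues first gives \eqref{plasma}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Proof of Theorem 2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Substituting \eqref{geron} into \eqref{Dm} shows that $D_m$ is a constant multiple of
$$
 \prod_{k=0}^{n-2}(1-\alpha_{2k}^2)^{(m-k-1)_+}
 (1-\alpha_{2k+1})^{(m-k-2)_+}(1+\alpha_{2k+1})^{(m-k-1)_+}.
$$
Comparing with \eqref{sk}, we see that weighting the model of
Proposition~\ref{P:known}(b) by $\prod_cD_{m_c}$ keeps the $\alpha_k$ independent and
gives them the laws \eqref{jacpar}.

When the samples are drawn, the factors $D_{m_c}$ cancel by \eqref{heine}. The joint
law of the spectral measure and the sets is thus that of the $p=0$ model, weighted by
$\prod_c\Delta(x_{I_c})^2\prod_j\mu_j^{n_j}$. Integrating out the $\mu_j$ by means of
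\eqref{dirichlet} proves the theorem. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Proof of Theorem 3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

As in \cite{RV}, we weight a sparse model of the one-component gas by a Krylov
determinant. There, the starting model comes from reducing a GOE or GUE matrix to
band form. No such matrix is at hand for general integer $\beta$, so we first build
the starting model from Proposition~\ref{P:known}(c).

A \emph{$c$-frame of size $n$} consists of the following independent objects: a vector
$x\in\R^n$ with the density in Proposition~\ref{P:known}(c); scalars
$q_{jc}\sim\chi_\beta$; and Gaussians $q_{je}\in\F$ for the colours $e\ne c$. Here
$1\le j\le n$. We write $X=\diag(x)\otimes1_d$, and we let $Q_e$ be the $nd\times d$
matrix with blocks $q_{1e},\ldots,q_{ne}$.

\begin{lemma}\label{L:swap}
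Given a $c$-frame and a colour $c'$, there is a block-diagonal unitary matrix $D$,
depending on the frame, such that $(x,DQ_1,\ldots,DQ_p)$ is a $c'$-frame. It commutes
with $X$.
\end{lemma}

\begin{proof}
Suppose $c'\ne c$. Write $q_{jc'}=|q_{jc'}|u_j$ and multiply the $j$th row on the left
by $u_j^*$. The entry of colour $c'$ becomes $|q_{jc'}|\sim\chi_\beta$. The entry of
colour $c$ becomes $q_{jc}u_j^*$. This is a Gaussian independent of $|q_{jc'}|$,
because $u_j^*$ is uniform on the unit sphere of $\F$. There are other entries only if
$p\ge3$. In that case, multiplication by $u_j^*$ is an isometry of $\F$, so they remain
Gaussian and independent of everything else.
\end{proof}

\begin{lemma}\label{L:step}
Given a $c$-frame of size $n$, there is a unitary change of basis after which
$$
 X=\begin{bmatrix}b&Q_c'^{\,*}\\ Q_c'&X'\end{bmatrix},\qquad
 Q_c=\begin{bmatrix}t\\0\end{bmatrix},\qquad
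 Q_e=\begin{bmatrix}g_e\\Q_e'\end{bmatrix}\quad(e\ne c).
$$
Here $b\sim N(0,2)$, $t\sim\chi_{\beta n}$, the $g_e$ are Gaussians in $\F$, the primed
objects form a $c$-frame of size $n-1$, and all of these are independent.
\end{lemma}

\begin{proof}
Let $q=(q_{jc})_j\in\R^n$ and $t=|q|$. Then $(q_j^2/t^2)_j$ is Dirichlet distributed and
independent of $t\sim\chi_{\beta n}$. Orthonormalizing $q,\diag(x)q,\ldots$ therefore
brings $\diag(x)$ to the matrix of Proposition~\ref{P:known}(c), independently of $t$.
Its lower right corner is the same model in size $n-1$. Diagonalize this corner,
choosing eigenvectors with positive first entries. The first column below the
diagonal becomes a $\chi_{\beta(n-1)}$ variable times the square roots of independent
Dirichlet weights, that is, a vector of independent $\chi_\beta$ variables.

The total change of basis $O$ is real orthogonal and is independent of the $Q_e$ with
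$e\ne c$. Hence $O\otimes1_d$ preserves their law, conditionally on all the other
variables.
\end{proof}

Start from a $c_1$-frame $(x,Q_1,\ldots,Q_p)$ of size $n$. For $k=1,\ldots,n$, convert
the current frame to a $c_k$-frame by Lemma~\ref{L:swap}, and then split off one block
coordinate by Lemma~\ref{L:step}. Let $E_k:\C^d\to\C^{nd}$ be the isometry onto this
coordinate, and let $t_k\sim\chi_{\beta(n-k+1)}$ be the value of $t$ at this step.

After step $j$, the column of colour $c_j$ is the projection of $XE_j$ onto the
coordinates that remain. Each later step of another colour splits a Gaussian off this
column, and the next step of colour $c_j$ exhausts it. Consequently,
$H^0=(E_k^*XE_j)$ has the law described in Theorem~\ref{T:3}, but with every $r_k$
replaced by zero. Its $\chi$ entries are the $t_k$ for which $k$ is not the first index
of its colour. The other $t_k$ are independent of $H^0$.

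Let $j^+$ denote the next index after $j$ of the same colour. The construction also
shows that, modulo columns in the ranges of $E_1,\ldots,E_{k-1}$,
\begin{equation}\label{lanczos}
 Q_{c_k}\equiv t_kE_k\ \text{ if $k$ is the first of its colour},\qquad
 XE_j\equiv t_kE_k\ \text{ if }k=j^+.
\end{equation}

\begin{lemma}\label{L:krylov}
Let $Z$ be the matrix with block columns $Z_k=X^{m_{c_k}-r_k}Q_{c_k}$, $1\le k\le N$,
and let $T=(\det Z^*Z)^{1/d}$. Then
$$
 T=\prod_{k=1}^N t_k^{2r_k}
 \qquad\text{and}\qquad
 \E\{T\mid x\}=\beta^N
 \sum_{\substack{I_1,\ldots,I_p\text{ disjoint}\\ |I_c|=m_c}}\ \prod_c\Delta(x_{I_c})^2 .
$$
\end{lemma}

\begin{proof}
Let $\pi_k$ be the product of the $t_j$ with $j\le k$ and $c_j=c_k$. We claim that
$Z_k\equiv\pi_kE_k$ in the sense of \eqref{lanczos}. This is immediate if $k$ is the
first index of its colour. Otherwise $k=j^+$ with $r_j\ge2$, and $Z_k=XZ_j$. Our
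ordering of the pairs $(r,c)$ ensures that $i^+<k$ for all $i<j$. The claim thus
follows from \eqref{lanczos} by induction.

The successive $d\times d$ Schur complements of $Z^*Z$ are therefore the scalars
$\pi_k^2$, which gives the first formula. As Schur complements are rational in the
entries, there is a rational function of $x$ and the coordinates of the $q_{je}$ whose
$d$th power is the polynomial $\det Z^*Z$. Such a function is itself a polynomial. It
is positive on the dense set where $Z^*Z$ is invertible, so it equals $T$ everywhere.
(Here the $q_{jc_1}$ range over $\R$ and the other $q_{je}$ over $\F$.)

Consider $T$ as a function of one row $(q_{j1},\ldots,q_{jp})$. This row enters only
$d$ rows of $Z$. By Cauchy--Binet, $\det Z^*Z$ has degree at most $2d$ in it, so $T$ has
degree at most two. Changing the sign of the row does not alter $Z^*Z$. Moreover, if
$q_{je}$ is the only non-zero entry of the row, then $Z^*Z$ depends on it only through
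$|q_{je}|$. So $T$ is a linear combination of $1$, the $|q_{je}|^2$, and products of two
coordinates taken from different entries of the row.

Expand $T$ in this way in all rows at once. A term containing a product of the last
kind has mean zero, since at least one of the two coordinates is a centred Gaussian.
The other terms are multiples of $\prod_c\prod_{j\in I_c}|q_{jc}|^2$, with the $I_c$
disjoint. As $T$ is homogeneous of degree $2m_c$ in $Q_c$, we have $|I_c|=m_c$, and so
this product has mean $\beta^N$. To find its coefficient, evaluate $T$ at the point
where $q_{jc}=1$ for $j\in I_c$ and all other entries vanish. There $Z$ consists, up to
permutations and zero rows, of $d$ copies of each of the Vandermonde matrices of the
$x_{I_c}$. Hence the coefficient is $\prod_c\Delta(x_{I_c})^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
Weight the law of the frame by $T$. By the first formula in Lemma~\ref{L:krylov}, this
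adds $2r_k$ degrees of freedom to $t_k$ and preserves independence, so $H^0$ acquires
the law of $H$. By the second, $x$ acquires the density \eqref{gauss}. Finally, $H^0$ is
unitarily equivalent to $\diag(x)\otimes1_d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Proof of Theorem 4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For one species, Killip and Stoiciu \cite{KS} obtained the local limit from a
diffusion approximation to \eqref{szego}, with the parameters taken in reverse order.
Limits of the normalized polynomials as entire functions appear in \cite{VV,LV}. We
take the same route. Convergence of the polynomials themselves, rather than just their
phases, is what gives access to the marks.

Put $\ell=n-m$. By Theorem~\ref{T:1} and Lemma~\ref{L:rev}, we may work with the CMV
matrix whose parameters are independent, with $\alpha_{n-1}\sim\Theta_1$ and
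$$
 \alpha_k\sim\Theta_{2\sigma_k+1},\qquad
 \sigma_k=\gamma(k+1)+(k+1-\ell)_+\qquad(0\le k\le n-2).
$$
The \emph{unmarked} particles then form an $\ell$-sample. By Lemma~\ref{L:xi}, the
$\xi_k$ have the same joint law as the $\alpha_k$.

Let $z=e^{i\zeta/n}$ and define
$$
 u_k=\begin{bmatrix}f_k\\h_k\end{bmatrix}
 =\begin{bmatrix}\Phi_k^*(z)/\Phi_k^*(1)\\ \Phi_k(z)/\Phi_k(1)\end{bmatrix},\qquad
 y_k=\frac{\xi_k}{1-\xi_k},\qquad Y_k=\prod_{j<k}(1+2\re y_j).
$$
Since $1+2\re y_j=(1-|\xi_j|^2)/|1-\xi_j|^2$, we have $Y_k=|\phi_k(1)|^{-2}$. With
$\one=(1,1)^T$, the recurrence \eqref{szego} becomes
\begin{equation}\label{urec}
 u_0=\one,\qquad u_{k+1}=A_k\begin{bmatrix}1&0\\0&z\end{bmatrix}u_k,\qquad
 A_k=\begin{bmatrix}1+\bar y_k&-\bar y_k\\-y_k&1+y_k\end{bmatrix}
\end{equation}
for $k\le n-2$. The eigenvalues are the zeros of $zh_{n-1}-\xi_{n-1}f_{n-1}$.

We need some moments of $y_k$. The average of $|1-\xi|^{-1}$ over $|\xi|=r$ is
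$O(1-\log(1-r^2))$, while $-\E\log(1-|\xi_k|^2)=1/\sigma_k\le1/\gamma$. Hence
$\E|y_k|\le C(\beta)$, and $\E y_k=0$ by rotation invariance. Expanding in powers of
$\xi_k$ and using $\E|\xi_k|^{2l}=l!/(\sigma_k+1)_l$, we find
\begin{equation}\label{ymom}
 \E y_k^2=0,\quad \E|y_k|^2=\frac1{\sigma_k-1}\quad(\sigma_k>1),\qquad
 \E|y_k|^4=O(\sigma_k^{-2})\quad(\sigma_k\ge10).
\end{equation}

The noise is strong when $k$ is small, so we first show that the early steps can be
ignored. For $0<\varepsilon<1$, let $k_0=\lfloor\varepsilon n\rfloor$, and let
$u_l^\varepsilon$, $l\ge k_0$, solve the recurrence in \eqref{urec} with
$u_{k_0}^\varepsilon=\one$. Write $\eta(\varepsilon)=\varepsilon\log(2e/\varepsilon)$.

\begin{lemma}\label{L:early}
For $R>0$ and $k_0\le l\le n-1$,
$$
 \E\sup_{|\zeta|\le R}|u_l-u_l^\varepsilon|\le C(\beta,R)\,\eta(\varepsilon).
$$
\end{lemma}

\begin{proof}
The matrix $A_j$ fixes $\one$, and multiplies the difference of the two components of
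any vector by $1+2\re y_j$. Iterating \eqref{urec} therefore gives
\begin{equation}\label{duhamel}
 u_l=\one+(z-1)\sum_{k<l}h_k
 \begin{bmatrix}-\overline{S_{kl}}\\1+S_{kl}\end{bmatrix},\qquad
 S_{kl}=\sum_{j=k}^{l-1}y_j\frac{Y_j}{Y_k}.
\end{equation}
The same formula holds for $u_l^\varepsilon$, with the sum restricted to $k\ge k_0$.

We claim that $\E|S_{kl}|\le C\lambda_k$, where $\lambda_k=\log(2n/(k+1))$. Split the
sum according to the interval $[2^r,2^{r+1})$ that contains $j+1$. There are
$O(\lambda_k)$ pieces. A piece starting at $j_0$ equals $(Y_{j_0}/Y_k)\,S'$, where
$S'=\sum y_jY_j/Y_{j_0}$. The first factor is positive, has mean one, and is
independent of $S'$, so it suffices to bound $\E|S'|$. If $\gamma2^r<2$, then $S'$ has
fewer than $2/\gamma$ terms, each bounded in $L^1$. If $\gamma2^r\ge2$, then
$\sum\E|y_j|^2\le2/\gamma$ over the piece, by \eqref{ymom}. The terms of $S'$ are
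orthogonal and $\E(1+2\re y_j)^2=1+2\E|y_j|^2$, so
$\E|S'|^2\le(2/\gamma)e^{4/\gamma}$. This proves the claim.

Now let $|\zeta|\le R+1$, so that $|z-1|\le C/n$. As $S_{kl}$ is independent of
$(u_k,u_k^\varepsilon)$, formula \eqref{duhamel} yields
\begin{align*}
 \E|u_l|&\le\sqrt2+\frac Cn\sum_{k<l}\lambda_k\E|u_k|,\\
 \E|u_l-u_l^\varepsilon|&\le\frac Cn\sum_{k<k_0}\lambda_k\E|u_k|
 +\frac Cn\sum_{k_0\le k<l}\lambda_k\E|u_k-u_k^\varepsilon|.
\end{align*}
We have $\sum_{k<k_0}\lambda_k\le n\eta(\varepsilon)$ and
$\sum_{k<n}\lambda_k\le n\eta(1)$. Gronwall's inequality gives first $\E|u_l|\le C$, and
then $\E|u_l-u_l^\varepsilon|\le C\eta(\varepsilon)$. Cauchy's formula on the circle
$|\zeta|=R+1$ completes the proof.
\end{proof}

\begin{prop}\label{P:conv}
The limits $U_t=(F_t,G_t)^T$ described after \eqref{SDE} exist, locally uniformly in
probability, for each $t\in(0,1]$. Moreover,
$$
 \bigl(u_{\ell-1},\ u_{n-1},\ Y_{n-1}/Y_{\ell-1},\ \xi_{n-1}\bigr)
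 \longrightarrow(U_\tau,U_1,Y,\omega)
$$
in law, locally uniformly in $\zeta$. Almost surely, $F_1$ and $G_1$ have no common
zero.
\end{prop}

\begin{proof}
We use the diffusion approximation theorem \cite[\S11.2]{SV} in the following form.
Consider Markov chains with time step $1/n$ and convergent starting points. Suppose
that $n$ times the conditional mean and covariance of a step converge locally
uniformly to the continuous coefficients of a well-posed, non-exploding stochastic
differential equation, and that the fourth moments of a step are locally uniformly
$o(1/n)$. Then the chains converge in law to the solution.

Fix $\varepsilon>0$, and let $T_l(\zeta)$ be the product of the matrices in
\eqref{urec} from step $k_0$ to step $l-1$. We have
$\sigma_{\lfloor nt\rfloor}/n\to v(t)$ uniformly, and $v\ge\gamma\varepsilon$ on
$[\varepsilon,1]$. By \eqref{ymom}, the theorem applies to the chain formed by $l/n$,
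$Y_l/Y_{k_0}$, and the $T_l(\zeta)$ for finitely many $\zeta$. The limit of $T_l$ is the
fundamental solution $\mathcal T^\varepsilon_t(\zeta)$ of \eqref{SDE} on
$[\varepsilon,1]$. The limit of $Y_l/Y_{k_0}$ is the stochastic exponential of
$\int(dW+d\overline W)/\sqrt v$. Since $\det T_l=z^{l-k_0}Y_l/Y_{k_0}$, the determinant of
$\mathcal T_t^\varepsilon$ is $e^{i\zeta(t-\varepsilon)}$ times this exponential.

The matrix $\mathcal T_t^\varepsilon(0)^{-1}\mathcal T_t^\varepsilon(\zeta)$ solves an
ordinary differential equation whose coefficient is linear in $\zeta$, so
$\mathcal T_t^\varepsilon$ is entire and everywhere invertible. Each step multiplies
the mean square of the Hilbert--Schmidt norm of $T_l(\zeta)$ by $1+O(1/n)$, locally
uniformly in $\zeta$. By Cauchy's formula and Montel's theorem, the $T_l$ are thus
tight as entire functions. So at any finite set of times, the convergence in law is
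locally uniform in $\zeta$.

Put $U_t^\varepsilon=\mathcal T_t^\varepsilon\one$. For $\varepsilon'<\varepsilon$ we
have $\mathcal T_t^\varepsilon=\mathcal T_t^{\varepsilon'}
(\mathcal T_\varepsilon^{\varepsilon'})^{-1}$, and likewise before the limit, so the
convergence holds jointly for the two cut-offs. Lemma~\ref{L:early} and Fatou's lemma
now give
$$
 \E\sup_{|\zeta|\le R}|U_t^\varepsilon-U_t^{\varepsilon'}|
 \le C\eta(\varepsilon)+C\eta(\varepsilon')\qquad(\varepsilon\le t\le1).
$$
Hence $U_t$ exists and $\E\sup_{|\zeta|\le R}|U_t-U_t^\varepsilon|\le C\eta(\varepsilon)$.
The asserted convergence follows by letting $n\to\infty$ and then
$\varepsilon\downarrow0$, since Lemma~\ref{L:early} is uniform in $n$. Note that
$\xi_{n-1}\sim\Theta_1$ is independent of all the $y_k$.

Lastly, $U_1=\mathcal T_1^\varepsilon U_\varepsilon$. If $U_1$ vanishes somewhere in
$|\zeta|\le R$, then so does $U_\varepsilon$. As $U_\varepsilon^\varepsilon=\one$, this
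has probability at most $C\eta(\varepsilon)$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:4}]
By Skorokhod's theorem, we may assume that the convergence in
Proposition~\ref{P:conv} is almost sure. Then
$zh_{n-1}-\xi_{n-1}f_{n-1}\to G_1-\omega F_1$, and the limit equals $1-\omega\ne0$ at
$\zeta=0$. By Hurwitz's theorem, its zeros are real and the points $n\theta_j$ converge
to them.

On the real axis $|f_k|=|h_k|$, and so $|F_1|=|G_1|>0$ there. Write
$G_1/F_1=e^{i\psi}$ with $\psi$ real-analytic. Then
$$
 \kappa_1(x,x)=|G_1(x)|^2\psi'(x).
$$
The function $\psi$ has at most countably many critical values and is independent of
$\omega$. Almost surely, therefore, every zero of $G_1-\omega F_1$ is simple and
satisfies $\kappa_1(x,x)\ne0$.

Let $z=e^{ix/n}$ and $z'=e^{ix'/n}$, and regard $f_k$, $h_k$ as functions of $\zeta$. By
\eqref{CD},
$$
 \frac{Y_k}{n}K_{k+1}(z,z')
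 =\frac{f_k(x)\overline{f_k(x')}-z\bar z'h_k(x)\overline{h_k(x')}}{n(1-z\bar z')}.
$$
The numerator extends to an entire function of $(x,x')$ that vanishes on the diagonal.
So the right-hand side converges locally uniformly, the diagonal included. Its limit
is $\kappa_\tau$ when $k=\ell-1$, and $\kappa_1$ when $k=n-1$. In particular,
$\kappa_1(x,x)\ge0$.

It follows that the kernel in \eqref{incl} for an $\ell$-sample converges to
\eqref{limker} at each pair of limit points. A bounded interval contains finitely many
of these points. By inclusion--exclusion, the conditional law of their marks is a
continuous function of the kernel. Thus the conditional Laplace functionals of the
marked process converge almost surely. Taking expectations proves the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Forrester Integral}\label{S:int}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

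For integer parameters, the following is the constant term identity conjectured in
\cite{For} and proved in \cite{KNPV} by polynomial interpolation. Only the proof is
new. It applies directly to non-integer parameters.

\begin{prop}
Let $\beta>0$, $1\le m\le n$, and $\re(a+b)>-1$. With $s_k$ as in \eqref{sk} for $p=1$,
\begin{multline*}
 \int|\Delta(z_1,\ldots,z_n)|^\beta|\Delta(z_1,\ldots,z_m)|^2
 \prod_{j=1}^n(1-z_j)^a(1-\bar z_j)^b\,\frac{d\theta_j}{2\pi}\\
 =\frac{m!\;\Gamma(n\gamma+m)}{\Gamma(\gamma+1)^n\,s_0s_1\cdots s_{m-2}}
 \prod_{k=0}^{n-1}\frac{\Gamma(s_k+1)\Gamma(s_k+a+b+1)}{\Gamma(s_k+a+1)\Gamma(s_k+b+1)}.
\end{multline*}
\end{prop}

\begin{proof}
We compute $\E_0\{D_m\prod_j(1-z_j)^a(1-\bar z_j)^b\}$ in two ways. First sum
\eqref{heine} over $I$ to expand $D_m$, and apply \eqref{dirichlet}. Using Dyson's
partition function $\Gamma(n\gamma+1)/\Gamma(\gamma+1)^n$ (see \cite[\S4]{KN}), we find
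that the expectation equals the integral multiplied by
$$
 \binom nm\frac{\gamma^m}{(n\gamma)_m}\,\frac{\Gamma(\gamma+1)^n}{\Gamma(n\gamma+1)}.
$$
On the other hand, by \eqref{Dm} and \eqref{logs}, it equals
$$
 \prod_{k=0}^{m-2}\frac{\gamma(n-k-1)}{s_k}\
 \prod_{k=0}^{n-1}\int(1-\xi)^a(1-\bar\xi)^b\,d\Theta_{2s_k+1}(\xi).
$$
The binomial series and Gauss's summation formula give
$$
 \int(1-\xi)^a(1-\bar\xi)^b\,d\Theta_{2s+1}
 =\sum_{l\ge0}\frac{(-a)_l(-b)_l}{l!\,(s+1)_l}
 =\frac{\Gamma(s+1)\Gamma(s+a+b+1)}{\Gamma(s+a+1)\Gamma(s+b+1)}.
$$
The series converges absolutely, and the case $s=0$ is obtained as a radial limit.
Equating the two expressions proves the proposition.
\end{proof}

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reversal of the CMV Matrix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The statement about eigenvalues below is \cite[Proposition~B.2]{KN}. We go through
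the conjugation used there in order to follow the eigenvectors.

\begin{lemma}\label{L:rev}
Put $u=\alpha_{n-1}$, $\tilde\alpha_{n-1}=u$, and $\tilde\alpha_k=-u\bar\alpha_{n-2-k}$
for $k\le n-2$. Then $LM$ and $\tilde L\tilde M$ have the same eigenvalues, and the
complement of an $m$-sample for $LM$ is an $(n-m)$-sample for $\tilde L\tilde M$.
\end{lemma}

\begin{proof}
Let $P$ be the permutation matrix that reverses the coordinates. Complementary minors
of a unitary matrix have equal modulus. So the complement of an $m$-sample for $LM$ is
an $(n-m)$-sample for $PLMP$.

Let $(A,B)$ be $(PLP,PMP)$ if $n$ is even, and $(PMP,PLP)$ if $n$ is odd. Then $A$ has
the block pattern of $L$, and $B$ that of $M$. The $2\times2$ block of index $k$ has
parameter $-\bar\alpha_{n-2-k}$. The $1\times1$ blocks in the first and last rows are
$\bar u$ and $1$. With $D=\diag(1,u,1,u,\ldots)$ and $D'=\diag(u,1,u,1,\ldots)$, one
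checks block by block that $DAD'^{-1}=\tilde L$ and $D'BD^{-1}=\tilde M$.

Thus a diagonal unitary matrix conjugates $PLMP$ to $\tilde L\tilde M$ or to
$\tilde M\tilde L=(\tilde L\tilde M)^T$. Such a conjugation multiplies the rows of $V$ by
phases, and transposition replaces $V$ by $\overline V$. Neither affects the law of a
sample.
\end{proof}

\end{document}
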